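\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of Zhou's theorem on the min-max hypersurface
when $Ric_g>0$ and $2\le n\le 6$}}
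\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou determined the area, multiplicity and Morse index of the Almgren-Pitts
hypersurface of a closed orientable manifold $(M^{n+1},g)$ with $Ric_g>0$ and
$2\le n\le 6$. We derive his theorem from the Almgren-Pitts existence theorem
and textbook geometric measure theory. In place of the discretization theorem
we fill small cubes in the order of a space-filling curve, which gives
sweepouts continuous in the mass norm. In place of the regularity theory for
replacements we use one explicit vector field and Allard's theorem.
\end{abstract}

\section{Introduction}

The min-max theory of Almgren \cite{A1}\cite{A2} and Pitts \cite{P}, with the
estimates of Schoen and Simon \cite{SS}, attaches a smooth embedded minimal
hypersurface with integer multiplicities to the fundamental class of a closed
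oriented manifold $(M^{n+1},g)$, $2\le n\le 6$. The hypersurface arises as a
varifold limit, so its geometry cannot be read off from the construction.
Following work of Marques and Neves \cite{MN1} on three-manifolds, Zhou
\cite{Z1} found its area, multiplicity and index when $Ric_g>0$. In \cite{Z2}
he extended this to all dimensions, and simplified the geometric part of the
argument by using the level sets of a distance function. Ketover, Marques and
Neves \cite{KMN} later combined Zhou's theorem with their catenoid estimate to
exclude the non-orientable alternative. See \cite{MR} for least area minimal
hypersurfaces in general metrics, and \cite{Be} for the Allen-Cahn setting.

The purpose of this paper is to give a short proof of the theorem of \cite{Z1}.
Throughout, $(M^{n+1},g)$ is connected, closed and oriented, and $2\le n\le 6$.
Let $\mS$ be the set of connected closed embedded minimal hypersurfaces of $M$,
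and put
\[
w(\Si)=\begin{cases}\mH^n(\Si)&\text{if $\Si$ is orientable,}\\
2\mH^n(\Si)&\text{if $\Si$ is non-orientable,}\end{cases}
\qquad W_M=\inf_{\Si\in\mS}w(\Si).
\]

\begin{theorem}[Zhou]\label{main}
Suppose $Ric_g>0$. Every min-max hypersurface corresponding to the fundamental
class $[M]$ is supported on a single $\Si\in\mS$, and one of the following
holds:
\begin{itemize}
\item[$(i)$] $\Si$ is orientable, has multiplicity one and Morse index one, and
$\mH^n(\Si)=W_M$;
\item[$(ii)$] $\Si$ is non-orientable, has multiplicity two, and
$2\mH^n(\Si)=W_M$.
\end{itemize}
\end{theorem}

In particular the infimum $W_M$ is attained. The two corollaries drawn in
\cite{Z1} follow at once.

\begin{corollary}
If $Ric_g>0$ and every member of $\mS$ is orientable, then $\mS$ has a member
of least area whose index is one.
\end{corollary}

The proof has three steps. The first places each $\Si\in\mS$ in a sweepout with
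areas at most $w(\Si)$. Here we follow \cite{Z2}. The simplification lies in
the other two steps, which carry most of the technical weight of the earlier
proofs.

The second step shows that any sweepout bounds the Almgren-Pitts width from
above. In \cite{Z1} and \cite{Z2}, following \cite{MN2}, the sweepout is
discretized separately at each scale. One then has to build homotopies between
the scales, deal with concentration of mass, and compute the homotopy class of
the result. We instead produce one path of sets whose boundaries are continuous
in the mass norm, by filling small cubes in the order of a space-filling curve.
Filling a cube costs little area whatever the set looks like inside it, so
concentration of mass plays no role. The samples of a single such path are
automatically homotopic, and their class is a telescoping sum.

The third step excludes a non-orientable hypersurface of multiplicity one. One
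explicit vector field shows that a replacement of $\Si$ in a small ball is
$\Si$ itself, and Allard's theorem then orients $\Si$. This takes the place of
Pitts's regularity and gluing results for replacements, unique continuation,
and White's convergence theorem \cite{W}, which are all used in
\cite[\S6]{Z1}.

From min-max theory we quote only Theorems \ref{iso} and \ref{AP}, which define
the object that Theorem \ref{main} describes. Section \ref{family} constructs
the sweepouts, and Section \ref{setting} recalls the Almgren-Pitts setting.
Sections \ref{discretization} and \ref{orientation} contain the second and
third steps, and use no curvature assumption. Theorem \ref{main} is proved in
Section \ref{final}.

\section{Min-max family from the distance function}\label{family}

For a Borel set $E\subset M$, let $[[E]]$ be the associated current, and let
$\partial^eE$ be the set of points where $E$ has neither density $0$ nor
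density $1$. Write
\[
\Per(E;A)=\mH^n(A\cap\partial^eE),\qquad \Per(E)=\Per(E;M).
\]
By the theorems of De Giorgi and Federer \cite[4.5.6, 4.5.11]{Fe}, $\Per(E)$ is
the usual perimeter, that is, the mass of $\partial[[E]]$. It is lower
semicontinuous under $L^1$ convergence. From the definition, $\partial^e$ of
the union, intersection or difference of $E$ and $F$ lies in
$\partial^eE\cup\partial^eF$. These two facts make perimeter countably
subadditive.

\begin{definition}
A \emph{sweepout} is a family $\{E_t\}_{t\in[a,b]}$ of sets of finite perimeter
with $E_a=\emptyset$, $E_b=M$, and $\Vol(E_s\triangle E_t)\to0$ as $s\to t$.
\end{definition}

In the rest of this section, $Ric_g\ge2\kappa g$ for a constant $\kappa>0$.
Since $M$ is orientable, a hypersurface is orientable exactly when it is
two-sided.

\begin{lemma}[Frankel \cite{Fr}, Lawson \cite{L}]\label{frankel}
A closed embedded minimal hypersurface $\Gamma\subset M$ is connected. If it is
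orientable, it separates $M$ into two components.
\end{lemma}

\begin{proof}
Cut $M$ open along $\Gamma$, and let $N$ be one of the pieces. If $\partial N$
is disconnected, a shortest curve between distinct components of $\partial N$
is a geodesic $\gamma$ that meets $\partial N$ only at its ends, and does so
orthogonally. Sum the second variations of length along $n$ parallel
orthonormal normal fields. The boundary terms add up to mean curvatures and
vanish, leaving $-\int Ric(\gamma',\gamma')<0$, a contradiction. So every piece
has connected boundary. As $M$ is connected, both statements follow.
\end{proof}

Given $\Si\in\mS$, let $d$ be the signed distance to $\Si$ if $\Si$ is
orientable, and the distance to $\Si$ otherwise. The next result is the smooth
case of \cite[\S3]{Z2}, and rests on the comparison of Heintze and Karcher
\cite{HK}.

\begin{proposition}\label{distance}
For $D>\operatorname{diam}M$, the sets $E_t=\{d<t\}$, $t\in[-D,D]$, form a
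sweepout with
\[
\Per(E_t)\le w(\Si)\,e^{-\kappa t^2}.
\]
\end{proposition}

\begin{proof}
Let $J(t)$ be the Jacobian of the normal exponential map along a unit speed
geodesic $\gamma$ normal to $\Si$. Then $J(0)=1$, and $J'(0)=0$ by minimality.
Before the first focal point, the Riccati equation gives
\[
(\log J)''=-|A_t|^2-Ric(\gamma',\gamma')\le-2\kappa,
\]
where $A_t$ is the second fundamental form of the parallel hypersurface. Hence
$J\le e^{-\kappa t^2}$ there. Every point is reached by a shortest geodesic
from $\Si$, which has no focal point before its end. The unit normals pointing
to one side of an orientable $\Si$, or all unit normals of a non-orientable
$\Si$, form a manifold of area $w(\Si)$. The area formula therefore gives
\[
\Vol\{a\le d\le b\}\le w(\Si)\int_a^be^{-\kappa t^2}\,dt\qquad(a<b).
\]
This proves continuity in $t$. The functions
$u_h=\min\{1,\max\{0,(t-d)/h\}\}$ tend to $\chi_{E_t}$ as $h\downarrow0$, so
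\[
\Per(E_t)\le\liminf_{h\downarrow0}\int_M|\nabla u_h|
\le\liminf_{h\downarrow0}\frac{\Vol\{t-h\le d\le t\}}{h}
\le w(\Si)e^{-\kappa t^2}.\qedhere
\]
\end{proof}

\section{Min-max theory---the Almgren-Pitts setting}\label{setting}

Let $\Z_n(M)$ be the group of integral $n$-cycles in $M$, with mass $\M$ and
flat norm $\F$. We write $|T|$ for the varifold of a current $T$, and $[\Si]$
for the multiplicity one varifold of a hypersurface $\Si$. We use the Constancy
Theorem \cite[4.1.31]{Fe} in the following form. If, in some open set, an
integral $k$-current has no boundary and is supported in a connected, oriented,
properly embedded $C^1$ submanifold of dimension $k$, then in that set it is an
integer multiple of the submanifold.

\begin{definition}[{\cite[\S4.1]{P}}]
Let $I_j=\{0,3^{-j},2\cdot3^{-j},\dots,1\}$. A \emph{discrete loop} is a map
$\phi:I_j\to\Z_n(M)$ with $\phi(0)=\phi(1)=0$. The \emph{fineness} of a map
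from $I_j$ or $I_j\times I_j$ to $\Z_n(M)$ is the largest mass of the
difference of its values at adjacent vertices.

Discrete loops $\phi,\phi'$ are \emph{homotopic with fineness $\delta$} if, for
some $I_k$ containing both domains, there is
$\psi:I_k\times I_k\to\Z_n(M)$ of fineness at most $\delta$ such that
$\psi(\cdot,0)=\psi(\cdot,1)=0$, and $\psi(0,x)$, $\psi(1,x)$ are the values of
$\phi$, $\phi'$ at the vertices nearest to $x$.

A \emph{homotopy sequence} is a sequence $\{\phi_i\}$ of discrete loops with
uniformly bounded masses, in which $\phi_i$ is homotopic to $\phi_{i+1}$ with
fineness tending to $0$. Two such sequences are \emph{homotopic} if their
$i$-th terms are homotopic with fineness tending to $0$.
\end{definition}

\begin{theorem}[{\cite{A1}, \cite[4.6]{P}}]\label{iso}
Let $\{\phi_i\}$ be a homotopy sequence, and let $x_0<x_1<\cdots$ be the
vertices of the domain of $\phi_i$. For large $i$, each
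$\phi_i(x_l)-\phi_i(x_{l-1})$ bounds a unique integral $(n+1)$-current $Q_l$ of
least mass in $M$, and the homology class of $\sum_lQ_l$ is independent of $i$.
This defines a bijection from homotopy classes of homotopy sequences onto
$H_{n+1}(M;\mathbb Z)$.
\end{theorem}

Let $\Pi_M$ be the class corresponding to $[M]$. Its \emph{width} is
\[
\bL(\Pi_M)=\inf_{\{\phi_i\}\in\Pi_M}\ \limsup_{i\to\infty}\ \max_x\M(\phi_i(x)).
\]

\begin{definition}\label{am}
A \emph{$\delta$-chain in $A\subset M$ from $T$} is a finite sequence
$T=T^0,\dots,T^q$ in $\Z_n(M)$ with
\[
\spt(T^j-T)\subset A,\qquad\F(T^j-T^{j-1})\le\delta,\qquad
\M(T^j)\le\M(T)+\delta\qquad(1\le j\le q).
\]
A varifold $V$ is \emph{almost minimizing} in an open set $U$ if there are
$\epsilon_i\to0$, $\delta_i>0$ and $T_i\in\Z_n(M)$ with $|T_i|\to V$, such that
every $\delta_i$-chain in $U$ from $T_i$ ends at a cycle of mass at least
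$\M(T_i)-\epsilon_i$.
\end{definition}

\begin{theorem}[{\cite[4.10, 7.12]{P}, \cite[Theorem 4]{SS}}]\label{AP}
There is a nonzero varifold $V=\sum_jk_j[\Si_j]$, with finitely many disjoint
$\Si_j\in\mS$ and positive integers $k_j$, such that
\begin{itemize}
\item[$(a)$] $\sum_jk_j\mH^n(\Si_j)=\bL(\Pi_M)$;
\item[$(b)$] for each $p\in M$ there is $r_p>0$ such that $V$ is almost
minimizing in $B(p,r_p)\setminus\overline{B(p,s)}$ whenever $0<s<r_p$.
\end{itemize}
\end{theorem}

We call any such $V$ a \emph{min-max hypersurface corresponding to $[M]$}.

\begin{remark}
Pitts words the almost minimizing property with relative cycles, but his proof
of \cite[4.10]{P} gives it with cycles, as in Definition \ref{am}. This is also
the form of the existence theorem on which \cite{Z1} is based; see
\cite[Remark 6.4]{Z1}.
\end{remark}

\section{Discretization}\label{discretization}

\begin{theorem}\label{width}
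Every sweepout $\{E_t\}$ satisfies $\bL(\Pi_M)\le\sup_t\Per(E_t)$.
\end{theorem}

This inequality is due to Zhou \cite[\S5]{Z2}. We derive it from two lemmas.
Let $m=n+1$, and let $\rho>0$ be so small that each $\exp_p$ is a
$2$-bi-Lipschitz embedding of the cube $[-3\rho,3\rho]^m$, in orthonormal
coordinates. Fix a cover of $M$ by balls $B(p_1,\rho),\dots,B(p_N,\rho)$. In
this section, $C$ denotes constants that depend only on $n$.

\subsection{Changing a set one cell at a time}

Cutting along spheres chosen by the coarea formula goes back to Pitts
\cite[\S\S3.7--3.8]{P}. The first lemma is a simple case of the localized
interpolation of Guth and Liokumovich \cite[\S2]{GL}.

\begin{lemma}\label{cells}
For sets $E,F$ of finite perimeter there are sets $E=G_0,G_1,\dots,G_N=F$ such
that consecutive ones agree outside a ball of radius $2\rho$, and
\[
\Per(G_j)\le\max\{\Per(E),\Per(F)\}+\frac N\rho\Vol(E\triangle F).
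\]
\end{lemma}

\begin{proof}
Let $X$ consist of $\partial^eE$ and the points where $E\triangle F$ does not
have density $0$. By Lebesgue's density theorem,
$\Vol(X)=\Vol(E\triangle F)$. By the coarea formula there are balls
$B_i=B(p_i,r_i)$, $\rho<r_i<2\rho$, with
$\mH^n(X\cap\partial B_i)\le\Vol(X)/\rho$. The cells
$R_i=B_i\setminus\bigcup_{l<i}B_l$ partition $M$. Renumber them so that the
numbers
\[
a_i=\Per(F;R_i)-\Per(E;R_i)
\]
are nondecreasing. Let $G_j$ agree with $F$ on $R_1\cup\dots\cup R_j$ and with
$E$ elsewhere.

Put $\Gamma=\bigcup_i\partial B_i$. Each point outside $\Gamma$ has a
neighborhood contained in a single cell, where $G_j$ agrees with $E$ or with
$F$. Also $\partial^eG_j\subset X$, because
$G_j\triangle E\subset E\triangle F$. Estimating off $\Gamma$ and on $\Gamma$
separately, we get
\[
\Per(G_j)\le\Per(E)+(a_1+\dots+a_j)+\frac N\rho\Vol(X).
\]
The partial sums of a nondecreasing sequence are convex in $j$. They are
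therefore at most the larger of their end values, which are $0$ and
$\Per(F)-\Per(E)$.
\end{proof}

\subsection{Filling a cube}

Call a path of sets $\tau\mapsto\Omega_\tau$ \emph{mass continuous} if both
$[[\Omega_\tau]]$ and $\partial[[\Omega_\tau]]$ are continuous in the mass
norm. General extension theorems for mass continuous families are in
\cite[4.5]{P} and \cite[\S14]{MN2}. For sets there is a direct construction,
which uses the ordering of dyadic cubes underlying Lebesgue's space-filling
curve.

\begin{lemma}\label{cube}
Two sets $G,G'$ of finite perimeter that agree outside $B(p,2\rho)$ are joined
by a mass continuous path along which the perimeter is at most
$\max\{\Per(G),\Per(G')\}+C\rho^n$.
\end{lemma}

\begin{proof}
Use $\exp_p$ and a rescaling to identify $[0,1)^m$ with
$R=\exp_p([-2\rho,2\rho)^m)\supset B(p,2\rho)$. For $x\in R$, define
$\theta(x)\in[0,1)$ by interlacing the binary digits of the $m$ coordinates of
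$x$, using expansions that do not end in all ones. The preimage of an interval
$[b\,2^{-mk},(b+1)2^{-mk})$ of \emph{generation $k$}, with $b$ an integer, is a
dyadic cube of side $2^{-k}$. In $M$ this cube has diameter at most
$C\rho2^{-k}$ and perimeter at most $C(\rho2^{-k})^n$. Put
\[
Z_\tau=\{x\in R:\theta(x)<\tau\},\qquad 0\le\tau\le1.
\]

Suppose $0<\tau-\sigma\le2^{-mk}$, and let $Y=Z_\tau\setminus Z_\sigma$. Up to
an endpoint, $[\sigma,\tau)$ is the union of the maximal intervals of
generations $l\ge k$ that it contains. At most $2^{m+1}$ of these belong to any
one generation, since the parent of each must contain $\sigma$ or $\tau$. As
$\theta$ is injective, the endpoint contributes at most one point to $Y$. Hence
\begin{equation}\label{Y}
\Per(Y)\le\sum_{l\ge k}C(\rho2^{-l})^n\le C(\rho2^{-k})^n.
\end{equation}
Moreover $Y$ lies in two dyadic cubes of side $2^{-k}$.

Now consider the path $G\cup Z_\tau$. By \eqref{Y} with $\sigma=0$ and $k=0$,
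its perimeter is at most $\Per(G)+C\rho^n$. Its increments are
$[[G\cup Z_\tau]]-[[G\cup Z_\sigma]]=[[Y\setminus G]]$, and
\[
\Vol(Y\setminus G)+\Per(Y\setminus G)\le\Vol(Y)+\Per(Y)+\Per(G;\overline Y).
\]
All three terms on the right tend to $0$ as $k\to\infty$, uniformly in $\sigma$
and $\tau$. For the last one, note that $\Per(G;\cdot)$ is a finite measure
without atoms on a compact space, so it is uniformly small on sets of small
diameter. The path is thus mass continuous. It ends at $G\cup R=G'\cup R$, and
we continue it by running $G'\cup Z_\tau$ backwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
We may assume that $L=\sup_t\Per(E_t)$ is finite. Subdivide the parameter
interval so finely that consecutive sets differ in a set of volume at most
$\rho^2/N$. Apply Lemma \ref{cells} to each consecutive pair, and then Lemma
\ref{cube} to each of the resulting steps. Concatenation gives a mass
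continuous path $\{\Omega_x\}_{x\in[0,1]}$ from $\emptyset$ to $M$ with
\[
\Per(\Omega_x)\le L+\rho+C\rho^n.
\]

Let $\Phi(x)=\partial[[\Omega_x]]$ and $\phi_i=\Phi|_{I_i}$. Define $\psi$ on
$I_{i+1}\times I_{i+1}$ by letting $\psi(0,x)$ be the value of $\phi_i$ at the
vertex nearest to $x$, and $\psi(s,x)=\Phi(x)$ for $s>0$. This is a homotopy
from $\phi_i$ to $\phi_{i+1}$. Its fineness tends to $0$ because $\Phi$ is
uniformly continuous in mass, so $\{\phi_i\}$ is a homotopy sequence.

For large $i$, the currents $Q_l=[[\Omega_{x_l}]]-[[\Omega_{x_{l-1}}]]$ have
mass less than $\frac12\Vol(M)$. Any other current with the same boundary
differs from $Q_l$ by a nonzero multiple of $[[M]]$, and so has larger mass.
Thus the $Q_l$ are the currents of Theorem \ref{iso}, and their sum telescopes
to $[[M]]$. Hence $\{\phi_i\}\in\Pi_M$ and $\bL(\Pi_M)\le L+\rho+C\rho^n$. Let
$\rho\to0$.
\end{proof}

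\section{Orientation and multiplicity}\label{orientation}

\begin{proposition}\label{orient}
Let $\Si\in\mS$. If the multiplicity one varifold $[\Si]$ is almost minimizing
in an open set $U$ that meets $\Si$, then $\Si$ is orientable.
\end{proposition}

\begin{remark}
Zhou \cite[\S6]{Z1} proves more generally that non-orientable components have
even multiplicity; see also \cite[\S6]{MN3} and \cite[Appendix B]{So}. Only the
case above is needed here. As in \cite{Z1}, we improve the approximating cycles
by Pitts's constrained minimization \cite[\S3.10]{P}, and then compare their
limits as currents and as varifolds.
\end{remark}

We need Allard's regularity theorem in the following standard form.

\begin{theorem}[{\cite[\S8]{Al}, \cite[\S24]{S}}]\label{allard}
Let $V_i$ be integral $n$-varifolds that are stationary in an open set
$O\subset M$ and converge to $[\Si]$, where $\Si\in\mS$. Then each
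$p\in\Si\cap O$ has a neighborhood in which, for large $i$, $V_i$ is the
multiplicity one graph over $\Si$ of a function tending to $0$ in $C^1$.
\end{theorem}

The other ingredient is a maximum principle in the spirit of \cite{SW}.

\begin{lemma}\label{rigid}
Let $p\in\Si\in\mS$ and $K=\overline{B(p,r)}$, with $r$ sufficiently small. A
stationary $n$-varifold $V^*$ in $M$ that agrees with $[\Si]$ over
$M\setminus K$ equals $[\Si]$.
\end{lemma}

\begin{proof}
On a small ball $B$ about $p$, let $z$ be a signed distance to $\Si$ and let
$\varrho=\operatorname{dist}(p,\cdot)$, so that $|z|\le\varrho$. For a tangent
hyperplane $P$ with unit normal $\omega$, put $a=|\nabla^Pz|$. This is also the
length of the component of $\omega$ orthogonal to $\nabla z$. We have
$\Delta z=0$ on $\Si$ and $\nabla^2z(\nabla z,\cdot)=0$. So, after shrinking
$B$, there is a constant $c$ with
\[
|\dv_P\nabla z|=|\Delta z-\nabla^2z(\omega,\omega)|\le c(|z|+a^2),
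\qquad\dv_P(\varrho\nabla\varrho)\ge1\qquad\text{on }B.
\]
Put $\lambda=c+1$, and take $r\le1/(4\lambda)$ so small that $K\subset B$ and
$\Si\not\subset K$. On $K$, the vector field
\[
X=z\nabla z+\lambda z^2\varrho\nabla\varrho
\]
satisfies
\[
\dv_PX\ \ge\ a^2-c|z|(|z|+a^2)+\lambda z^2-2\lambda\varrho|z|a
\ \ge\ \tfrac12(a^2+z^2).
\]
Let $\chi\in C_c^\infty(B)$ equal $1$ near $K$. Since $\chi X$ vanishes along
$\Si$, the part of $V^*$ over $M\setminus K$ contributes nothing to the first
variation along $\chi X$. Therefore
\[
0=\int\dv_P(\chi X)\,dV^*(x,P)\ge\frac12\int_{x\in K}(a^2+z^2)\,dV^*(x,P).
\]
So $V^*$ is concentrated on the tangent planes of $\Si$. Stationarity now says
that $\int\dv_\Si Y\,d\|V^*\|=0$ for every vector field $Y$ on $\Si$. As $\Si$
is connected, $V^*$ is a constant multiple of $[\Si]$, and the constant is $1$
outside $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orient}]
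Take $p\in\Si\cap U$, a ball $K\subset U$ as in Lemma \ref{rigid}, and
$T_i,\epsilon_i,\delta_i$ as in Definition \ref{am}. Let $\mathcal C_i$ be the
set of endpoints of $\delta_i$-chains in $K$ from $T_i$. This set is closed in
the flat norm. Indeed, a limit of its elements obeys the support and mass
conditions and lies within $\delta_i$ of one of them, so it can be appended to
a chain. By the compactness theorem for integral currents, $\mathcal C_i$ has
an element $S_i$ of least mass, and $\M(S_i)\le\M(T_i)$. Pass to a subsequence
along which $S_i\to S\in\Z_n(M)$ as currents and $|S_i|\to V^*$ as varifolds.
Since $S_i=T_i$ outside $K$, we have $V^*=[\Si]$ over $M\setminus K$.

Let $\varphi_t$ be the flow of a vector field $Y$. The cycles
$(\varphi_t)_\#S_i$ and their masses depend continuously on $t$, the cycles in
the flat norm. If $Y$ is supported in $K$, they belong to $\mathcal C_i$ for
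small $|t|$. Hence $|S_i|$ is stationary in the interior of $K$.

Next suppose that $Y$ is supported in $U$ and $\int\dv_PY\,dV^*<0$. By varifold
convergence there are $\eta,\tau>0$ such that
\[
\frac d{dt}\M\big((\varphi_t)_\#S_i\big)\le-\eta\qquad
\text{for $0\le t\le\tau$ and all large $i$.}
\]
Extend the chain from $T_i$ to $S_i$ by following the flow in small steps up to
time $\tau$. The result is a $\delta_i$-chain in $U$ that ends with mass at
most $\M(T_i)-\eta\tau$, which is impossible once $\epsilon_i<\eta\tau$. So
$V^*$ is stationary in $U$. It is also stationary in $M\setminus K$, hence in
$M$, and Lemma \ref{rigid} gives $V^*=[\Si]$.

By Theorem \ref{allard} and the Constancy Theorem, near $p$ and for large $i$
the current $S_i$ is a single oriented graph, and these graphs converge to
$\Si$ in $C^1$. Thus $S$ has multiplicity one on $\Si$ near $p$. On the other
hand, $S$ is a cycle supported in $\Si$, because $|S_i|\to[\Si]$. By the
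Constancy Theorem, $S$ is an integer multiple of each oriented coordinate disk
of $\Si$. The absolute value of that integer is locally constant, so it equals
$1$ on all of $\Si$. Hence $S$ defines an orientation of $\Si$.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be a min-max hypersurface corresponding to $[M]$. By Lemma
\ref{frankel}, $V=k[\Si]$ for a single $\Si\in\mS$. Applying Proposition
\ref{distance} and Theorem \ref{width} to every member of $\mS$, we obtain
\begin{equation}\label{chain}
k\mH^n(\Si)=\bL(\Pi_M)\le W_M\le w(\Si).
\end{equation}

If $\Si$ is non-orientable, this gives $k\le2$. By Theorem \ref{AP}$(b)$, $V$
is almost minimizing in an annulus that meets $\Si$, so Proposition
\ref{orient} excludes $k=1$. Thus $k=2$ and equality holds throughout
\eqref{chain}, which is case $(ii)$.

If $\Si$ is orientable, \eqref{chain} forces $k=1$ and
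$\mH^n(\Si)=\bL(\Pi_M)=W_M$. It remains to find the index, which we do by the
deformation argument of \cite{MN1} and \cite{Z1}.

\begin{claim}
An orientable $\Si\in\mS$ with $\mH^n(\Si)=\bL(\Pi_M)$ has index one.
\end{claim}

Let $E_t=\{d<t\}$ be the sweepout of Proposition \ref{distance}, let
$\nu=\nabla d$ along $\Si$, and let
\[
\mathcal Q(u,v)=\int_\Si\langle\nabla u,\nabla v\rangle
-\big(|A|^2+Ric(\nu,\nu)\big)uv
\]
be the index form. Since $\mathcal Q(1,1)<0$, the index is at least one.
Suppose it is at least two. A plane of smooth functions on which $\mathcal Q$
is negative definite then contains some $v$ with $\mathcal Q(v,v)<0$ and
$\mathcal Q(v,1)=0$. Extend $v\nu$ to a vector field on $M$, with flow
$\varphi_s$, and put
\[
f(s,t)=\Per(\varphi_s(E_t)).
\]
Near the origin, $f$ is the area of a smooth two-parameter variation of $\Si$
with variation fields $v\nu$ and $\nu$. Its gradient at the origin vanishes,
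and its Hessian there is diagonal with negative entries $\mathcal Q(v,v)$ and
$\mathcal Q(1,1)$. So there are $c,\tau>0$ with
\[
f(s,t)\le\mH^n(\Si)-cs^2\qquad\text{for }|s|,|t|\le\tau.
\]
For $|t|\ge\tau$, Proposition \ref{distance} gives
\[
f(s,t)\le\operatorname{Lip}(\varphi_s)^n\,e^{-\kappa\tau^2}\,\mH^n(\Si),
\]
and $\operatorname{Lip}(\varphi_s)\to1$ as $s\to0$. Hence, for small $s\ne0$,
the sweepout $\{\varphi_s(E_t)\}_t$ has
$\sup_tf(s,t)<\mH^n(\Si)=\bL(\Pi_M)$. This contradicts Theorem \ref{width}. The
claim follows, and with it case $(i)$.
\end{proof}

\end{document}
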